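\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\ol}{\overline}

\title[The criterion for positive Ulrich sheaves]{A Short Proof of the Criterion for Positive Ulrich Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

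\begin{document}

\begin{abstract}
Hanselka and Kummer proved that a torsion-free sheaf with a generically nondegenerate, positive semidefinite form is an Ulrich sheaf as soon as it has enough global sections. We derive this from the Cauchy--Schwarz inequality and a comparison of ranks. One argument covers the symmetric and the hermitian case, and it needs positivity only on a Zariski dense set of real points. Their criterion over an arbitrary field and their criterion for Weil divisors are obtained as well.
\end{abstract}
\maketitle

\section{Introduction}
Several classical theorems of real algebraic geometry explain a geometric property of a polynomial by an algebraic identity. Hilbert \cite{Hil88} showed that a ternary quartic without negative values is a sum of three squares. Helton and Vinnikov \cite{HV07} showed that a hyperbolic plane curve is cut out by the determinant of a definite pencil of symmetric matrices, as Lax had conjectured.

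Identities of both kinds come from sheaves. Given a finite surjective morphism $f:X\to Y$, one calls a coherent sheaf $\cF$ on $X$ an \emph{$f$-Ulrich sheaf} if $f_*\cF$ is a trivial vector bundle. For linear projections, Eisenbud and Schreyer \cite{ES03} used such sheaves to write Chow forms as determinants. Kummer and Shamovich \cite{KS20} showed that definite determinantal representations correspond to Ulrich sheaves with a positive definite bilinear form.

The main theorem of Hanselka and Kummer \cite[Thms.~8.3 and 8.5]{HK} recognizes these \emph{positive} Ulrich sheaves by counting sections. Suppose that $\cF$ is torsion-free and has a generically nondegenerate symmetric or hermitian form with values in $f^!\cO_Y$ which is positive semidefinite at the real points of $Y$. Under mild hypotheses on $X$ and $Y$, the theorem says that $\cF$ is $f$-Ulrich exactly when
$$\dim H^0(X,\cF)\geq\rank(f_*\cF).$$
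Both of the classical results above are deduced from it in \cite{HK}.

The purpose of this note is to give a short proof of this theorem. It consists of two observations about the induced form $\langle\cdot,\cdot\rangle$ on $f_*\cF$, which we describe here in the symmetric case. First, the length of a global section $s$ is constant. If it is zero, then by Cauchy--Schwarz $s$ is orthogonal to every \emph{local} section, so $s=0$. Hence the global sections have an orthonormal basis $s_1,\ldots,s_m$. Second, the map
$$f_*\cF\to\cO_Y^m,\qquad s\mapsto(\langle s,s_1\rangle,\ldots,\langle s,s_m\rangle)$$
is surjective, because it sends the $s_j$ to the unit vectors. If $m\geq\rank(f_*\cF)$, its kernel is torsion-free of rank zero, so it vanishes.

The only earlier proof that we know is the original one; our numbering and comparisons refer to the arXiv version of \cite{HK}. It works with the evaluation map $\cO_Y^m\to f_*\cF$, which goes in the opposite direction, and so it has to establish global generation. It first settles the globally generated case \cite[3.2, 3.4, 3.5]{HK}. It then reduces to that case by comparing the subsheaves generated by global sections, the sheaves themselves and their duals \cite[3.6--3.8]{HK}. Definiteness on global sections is obtained from an ordering of the function field and Tarski's principle, after nondegeneracy has been transferred to $Y$ by duality \cite[4.5, 8.2, 8.4]{HK}. The two observations replace all of these steps, and no result of \cite{HK} is used below.

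The statements and the setting are due to Hanselka and Kummer. So is the plan of passing through the constant form on global sections, and dual bases appear in \cite[Lem.~3.4]{HK} to prove linear independence at the generic point. Our two observations adapt familiar facts: a null vector of a semidefinite form lies in its radical, and a submodule on which a form is unimodular is a direct summand \cite[Ch.~I, \S3]{MH73}. What is new is only the remark that they suffice. Among related work, Hanselka \cite{Han17} earlier proved the Helton--Vinnikov theorem using orthonormal bases for scaled trace forms over $\R[x]$. Agostini, Kummer and Park \cite[Thm.~A]{AKP26} recently gave a different Ulrich criterion, for sheaves of rank one that are assumed to be globally generated.

After fixing notation in Section~\ref{sec:prelim}, we carry out the rank argument in Section~\ref{sec:ulr}. It works over any field and gives Theorem~\ref{thm:nondeg}. Section~\ref{sec:psd} adds positivity and completes the proof, see Theorem~\ref{thm:psd} and Corollary~\ref{cor:main}. In Section~\ref{sec:rankone} we deduce the version for Weil divisors through which the criterion is applied to curves and surfaces in \cite{HK}.

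\section{Preliminaries and notation}\label{sec:prelim}
Varieties over a field $K$ are reduced, separated and of finite type, and they may be reducible. We write $\kappa(p)$ for the residue field at a point $p$. The rank of a coherent sheaf on an irreducible variety is the dimension of its generic stalk. A coherent sheaf on a variety is torsion-free if and only if every local section that vanishes at all generic points of its domain is zero.

Throughout, $f:X\to Y$ is a finite surjective morphism of varieties over $K$. We assume that $Y$ is irreducible and proper, with generic point $\eta$, and that $X$ is equidimensional, with irreducible components $X_1,\ldots,X_k$ and generic points $\xi_1,\ldots,\xi_k$. For a coherent sheaf $\cF$ on $X$ we put
$$n(\cF)=\sum_{i=1}^k\deg(f|_{X_i})\cdot\rank(\cF|_{X_i}),$$
and we call $\cF$ an \emph{$f$-Ulrich sheaf} if $f_*\cF\cong\cO_Y^r$ for some $r$.

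Let $\Spec(A)\subset Y$ be open with preimage $\Spec(B)\subset X$. By definition, the sheaf $f^!\cO_Y$ is given on $\Spec(B)$ by the $B$-module $\Hom_A(B,A)$, where $(b\lambda)(b')=\lambda(bb')$.

\section{Pairings and Ulrich sheaves}\label{sec:ulr}
In this section the field $K$ is arbitrary. We begin with a standard description of the pushforward.

\begin{lem}\label{lem:push}
We have $f^{-1}(\eta)=\{\xi_1,\ldots,\xi_k\}$. If $\cF$ is a torsion-free coherent sheaf on $X$, then $f_*\cF$ is torsion-free of rank $n(\cF)$.
\end{lem}

\begin{proof}
A finite morphism preserves the dimension of closed subsets, and every $X_i$ has dimension $\dim X=\dim Y$. This gives the first claim. For $A\neq0$ and $B$ as above, $B\otimes_A\kappa(\eta)$ is finite over $\kappa(\eta)$ and, as a localization of $B$, reduced. It is therefore the product of the fields $\kappa(\xi_i)$, and so $(f_*\cF)_\eta=\bigoplus_i\cF_{\xi_i}$. This space has dimension $n(\cF)$ over $\kappa(\eta)$. A section of $f_*\cF$ that vanishes at $\eta$ vanishes at every $\xi_i$ and is thus zero.
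\end{proof}

\begin{Def}
A \emph{pairing} of coherent sheaves $\cF$ and $\cG$ on $X$ is a morphism $\varphi:\cF\otimes_{\cO_X}\cG\to f^!\cO_Y$. It is \emph{generically nondegenerate} if for each $i$ the induced map $\cF_{\xi_i}\to\Hom_{\kappa(\xi_i)}(\cG_{\xi_i},(f^!\cO_Y)_{\xi_i})$ is bijective. Evaluation at $1$ gives the $\cO_Y$-bilinear map
$$f_*\cF\times f_*\cG\to\cO_Y,\qquad\langle s,t\rangle=\varphi(s\otimes t)(1).$$
\end{Def}

The pairing can be recovered from this map. Indeed, for sections $s,t$ over $\Spec(B)$ and $b\in B$, the $B$-linearity of $\varphi$ gives
\begin{equation}\label{eq:recover}
\varphi(s\otimes t)(b)=\langle s,bt\rangle.
\end{equation}

\begin{thm}[cf.~Thm.~4.8 in \cite{HK}]\label{thm:nondeg}
Let $\varphi$ be a pairing of coherent sheaves $\cF$ and $\cG$ on $X$, where $\cF$ is torsion-free. Put $V=H^0(X,\cF)$ and $W=H^0(X,\cG)$, and suppose that $\langle\cdot,\cdot\rangle$ induces a nondegenerate bilinear map $V\times W\to K$. Then $\dim V\leq n(\cF)$, and the following are equivalent:
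\begin{enumerate}[(i)]
\item $\dim V\geq n(\cF)$;
\item $\cF$ is $f$-Ulrich.
\end{enumerate}
\end{thm}

\begin{proof}
The spaces $V$ and $W$ are finite dimensional since $X$ is proper. Choose bases $s_1,\ldots,s_m$ of $V$ and $t_1,\ldots,t_m$ of $W$ with $\langle s_i,t_j\rangle=\delta_{ij}$. The morphism
\begin{equation}\label{eq:pi}
\pi:f_*\cF\to\cO_Y^m,\qquad s\mapsto(\langle s,t_1\rangle,\ldots,\langle s,t_m\rangle)
\end{equation}
sends $s_1,\ldots,s_m$ to the unit vectors, so it is surjective. By Lemma~\ref{lem:push} its kernel is torsion-free of rank $n(\cF)-m$. Hence $m\leq n(\cF)$, and if $(i)$ holds, then the kernel is zero and $\pi$ is an isomorphism. Conversely, if $f_*\cF\cong\cO_Y^r$, then $\dim V\geq r=n(\cF)$.
\end{proof}

\section{Positive semidefinite forms}\label{sec:psd}
From now on $K=\R$ and $Y$ is geometrically irreducible. We let $\F=\R$ in the symmetric case and $\F=\C$ in the hermitian case. The base change $X_\F\to Y_\F$, which we again denote by $f$, satisfies the assumptions of Section~\ref{sec:prelim} over $\F$. Since $Y$ is proper and geometrically integral, we have $H^0(Y_\F,\cO_{Y_\F})=\F$.

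Let $\cF$ be a coherent sheaf on $X_\F$. The number $n(\cF)$ is formed with the components of $X_\F$, and $\ol\cF$ denotes the pullback of $\cF$ under complex conjugation. For a nonempty open affine subset $U\subset Y$ we write
$$A=\cO_Y(U)\otimes_\R\F,\qquad B=\cO_X(f^{-1}(U))\otimes_\R\F,\qquad M=\cF(\Spec(B)).$$
The sections of $\ol\cF$ over $\Spec(B)$ are the conjugates $\ol t$ of the elements $t\in M$, with $\ol{b}\cdot\ol{t}=\ol{bt}$, and likewise for global sections. Conjugation acts on $\Hom_A(B,A)$ by $\ol\lambda(b)=\ol{\lambda(\ol b)}$. If $\F=\R$, all bars can be ignored.

\begin{Def}
A pairing $\varphi:\cF\otimes\ol\cF\to f^!\cO_{Y_\F}$ is a \emph{hermitian form} on $\cF$, or a \emph{symmetric form} if $\F=\R$, if $\varphi(t\otimes\ol s)=\ol{\varphi(s\otimes\ol t)}$ for all $U$ and all $s,t\in M$. Each $y\in U(\R)$ then gives an ordinary hermitian or symmetric form
$$M\times M\to\F,\qquad(s,t)\mapsto\langle s,\ol t\rangle(y),$$
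which descends to the fiber of $f_*\cF$ at $y$. If it is positive semidefinite, we say that $\varphi$ is \emph{positive semidefinite at $y$}.
\end{Def}

\begin{thm}\label{thm:psd}
Let $\cF$ be a torsion-free coherent sheaf on $X_\F$ with a generically nondegenerate symmetric or hermitian form $\varphi$. Suppose that $\varphi$ is positive semidefinite at all points of a set $S\subset Y(\R)$ which is Zariski dense in $Y$. Then $(s,t)\mapsto\langle s,\ol t\rangle$ is positive definite on $V=H^0(X_\F,\cF)$, we have $\dim_\F V\leq n(\cF)$, and the following are equivalent:
\begin{enumerate}[(i)]
\item $\dim_\F V\geq n(\cF)$;
\item $\cF$ is $f$-Ulrich.
\end{enumerate}
\end{thm}

\begin{proof}
For $s\in V$ the function $c=\langle s,\ol s\rangle$ is constant, and evaluating it at a point of $S$ shows $c\geq0$. Suppose that $c=0$. Fix $U$ as above and let $t\in M$. For every $y\in S\cap U$, the Cauchy--Schwarz inequality for semidefinite forms gives
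$$|\langle s,\ol t\rangle(y)|^2\leq c\cdot\langle t,\ol t\rangle(y)=0.$$
The real and imaginary parts of $\langle s,\ol t\rangle\in A$ thus vanish on a dense subset of the reduced scheme $U$. So $\langle s,\ol t\rangle=0$ for all $t\in M$, and by \eqref{eq:recover} also $\varphi(s\otimes\ol t)=0$ for all $t\in M$. Every generic point of $X_\F$ lies in $\Spec(B)$ by Lemma~\ref{lem:push}, and the sections $\ol t$ span the stalk of $\ol\cF$ there. By nondegeneracy $s$ vanishes at all generic points, so $s=0$ because $\cF$ is torsion-free.

The form on $V$ is therefore positive definite. In particular, the bilinear map $V\times H^0(X_\F,\ol\cF)\to\F$ is nondegenerate, and Theorem~\ref{thm:nondeg} applies with $\cG=\ol\cF$.
\end{proof}

The theorem of Hanselka and Kummer is a special case. We state it with all of its hypotheses.

\begin{cor}[Thms.~8.3 and 8.5 in \cite{HK}]\label{cor:main}
Consider a finite surjective morphism $f:X\to Y$ of varieties over $\R$, where $Y$ is proper and geometrically irreducible, and $X$ is equidimensional with Zariski dense real points. Let $\cF$ be a torsion-free coherent sheaf on $X_\F$ with a generically nondegenerate symmetric $(\F=\R)$ or hermitian $(\F=\C)$ form that is positive semidefinite at every point of $Y(\R)$. Then $\cF$ is $f$-Ulrich if and only if
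$$\dim_\F H^0(X_\F,\cF)\geq\sum_Z\deg(f|_Z)\cdot\rank(\cF|_Z),$$
where $Z$ runs over the irreducible components of $X_\F$.
\end{cor}

\begin{proof}
As $f$ is continuous and surjective, $S=f(X(\R))$ is Zariski dense in $Y$.
\end{proof}

\begin{rem}\label{rem:frame}
Assume that the equivalent conditions of Theorem~\ref{thm:psd} hold, and let $s_1,\ldots,s_m$ be an orthonormal basis of $V$. Taking $t_j=\ol{s_j}$ in \eqref{eq:pi}, we see that the $s_j$ form an orthonormal frame of $f_*\cF$ on all of $Y_\F$. So the form on the fiber is positive definite at every real point of $Y$, whether or not it belongs to $S$. In this situation $\cF$ is called a \emph{positive} symmetric or hermitian $f$-Ulrich sheaf.
\end{rem}

\begin{ex}
A variant of \cite[Ex.~3.9]{HK} shows that density cannot be omitted. Let $f$ be the identity of the conic $x_0^2+x_1^2+x_2^2=0$ in $\pp^2$, and equip $\cF=\cO_Y(1)\oplus\cO_Y(-1)$ with the nondegenerate form $(a,b)\otimes(a',b')\mapsto ab'+a'b$. The positivity condition is vacuous, as there are no real points. But $\cF$ has rank two and three independent global sections, so it is not trivial.
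\end{ex}

\section{Sheaves of rank one}\label{sec:rankone}
Since positivity only has to be checked at general real points, the criterion for Weil divisors follows quickly. In this section we assume in addition that $Y$ is smooth with $Y(\R)\neq\emptyset$, so that $Y(\R)$ is Zariski dense, and that $X$ is geometrically irreducible and regular in codimension one. We also assume that $f$ is \emph{real fibered}, which means $f^{-1}(Y(\R))=X(\R)$.

For a Weil divisor $D$ on $X_\F$, let $\cL(D)$ be the sheaf of rational functions $u$ with $(u)+D\geq0$. It is coherent and torsion-free of rank one. Let $\tr$ be the trace from the function field of $X_\F$ to that of $Y_\F$, and let $R$ be the \emph{ramification divisor} of $f$, that is, the divisor of the different. By the definition of the different \cite[Ch.~III, \S3]{Ser79}, if $(u)+R\geq0$ along all prime divisors over a prime divisor $Q\subset Y_\F$, then $\tr(u)$ has no pole along $Q$.

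\begin{cor}[Thm.~10.3 in \cite{HK}]
Let $g\neq0$ be a rational function on $X$ that takes no negative value on $X(\R)$. Let $D$ be a Weil divisor on $X_\F$ with
$$D+\ol D+(g)=R\qquad\text{and}\qquad\dim_\F H^0(X_\F,\cL(D))\geq\deg(f).$$
Then $\cL(D)$ is a positive symmetric $(\F=\R)$ or hermitian $(\F=\C)$ $f$-Ulrich sheaf.
\end{cor}

\begin{proof}
As in \cite{Han17,HK} we use a scaled trace form. Take $U,A,B,M$ as in Section~\ref{sec:psd} for $\cF=\cL(D)$. If $s,t\in M$ and $b\in B$, then $u=bs\ol t/g$ satisfies $(u)+R\geq0$ on $\Spec(B)$. Since $A$ is normal, this gives $\tr(u)\in A$. Hence
$$\varphi(s\otimes\ol t)(b)=\tr(bs\ol t/g)$$
defines a symmetric or hermitian form on $\cL(D)$. It is generically nondegenerate because the extension of function fields is separable.

Now choose $U$ so small that $f$ is \'etale over $U$, that $g$ is a unit of $B$, and that $\Spec(B)$ misses the support of $D$. Then $M=B$, and the fiber over any $y\in U(\R)$ consists of reduced real points. Therefore
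$$\langle s,\ol s\rangle(y)=\sum_{x\in f^{-1}(y)}\frac{|s(x)|^2}{g(x)}\geq0\qquad\text{for all }s\in M.$$
Since $n(\cL(D))=\deg(f)$, Theorem~\ref{thm:psd} with $S=U(\R)$ and Remark~\ref{rem:frame} finish the proof.
\end{proof}

\begin{thebibliography}{AKP26}

\bibitem[AKP26]{AKP26}
D.~Agostini, M.~Kummer and J.~Park.
\newblock Ulrich sheaves and determinantal representations for higher secant varieties of curves.
\newblock Preprint, arXiv:2607.22247, 2026.

\bibitem[ES03]{ES03}
D.~Eisenbud and F.-O.~Schreyer.
\newblock Resultants and Chow forms via exterior syzygies. With an appendix by J.~Weyman.
\newblock {\em J. Amer. Math. Soc.}, 16(3):537--579, 2003.

\bibitem[Han17]{Han17}
C.~Hanselka.
\newblock Characteristic polynomials of symmetric matrices over the univariate polynomial ring.
\newblock {\em J. Algebra}, 487:340--356, 2017.

\bibitem[HK24]{HK}
C.~Hanselka and M.~Kummer.
\newblock Positive Ulrich sheaves.
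\newblock {\em Canad. J. Math.}, 76(3):881--914, 2024. Cited according to arXiv:2008.00201 (August 2020).

\bibitem[HV07]{HV07}
J.~W.~Helton and V.~Vinnikov.
\newblock Linear matrix inequality representation of sets.
\newblock {\em Comm. Pure Appl. Math.}, 60(5):654--674, 2007.

\bibitem[Hil88]{Hil88}
D.~Hilbert.
\newblock \"Uber die Darstellung definiter Formen als Summe von Formenquadraten.
\newblock {\em Math. Ann.}, 32(3):342--350, 1888.

\bibitem[KS20]{KS20}
M.~Kummer and E.~Shamovich.
\newblock Real fibered morphisms and Ulrich sheaves.
\newblock {\em J. Algebraic Geom.}, 29(1):167--198, 2020.

\bibitem[MH73]{MH73}
J.~Milnor and D.~Husemoller.
\newblock {\em Symmetric bilinear forms}.
\newblock Springer, 1973.

\bibitem[Ser79]{Ser79}
J.-P.~Serre.
\newblock {\em Local fields}.
\newblock Springer, 1979.

\end{thebibliography}
\end{document}
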